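\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\renewcommand{\Pr}{\mathrm P}
\newcommand{\la}{\lambda}
\newcommand{\lac}{\lambda_{\mathrm c}}
\newcommand{\pc}{p_{\mathrm c}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\LR}{\mathrm{LR}}
\newcommand{\UU}{\mathcal U}
\newcommand{\EE}{\mathcal E}
\newcommand{\CC}{\mathcal C}
\newcommand{\conn}{\leftrightarrow}

\title{Infinite friend clusters in the social network model:\\ a proof of Benjamini's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

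\begin{document}
\maketitle

\begin{abstract}
In the social network model, a Poisson($\la$) number of lazy random walkers starts from each vertex of a graph $G$, and walkers who meet become acquainted. Benjamini conjectured that if $G$ has bounded degree and $\pc(G)<1$, then for every $\la>0$ an infinite cluster of acquaintances forms in finite time. Hermon, Morris, Qin and Sly proved this for regular non-amenable graphs. We prove the conjecture in full, together with its converse. We also show that on a regular graph with no non-amenable subgraph, for instance one of subexponential growth, all walkers eventually join one cluster, at every density. Neither result requires any symmetry of $G$.
\end{abstract}

\section{Introduction}

This paper concerns the \emph{social network} (SN) model, which was suggested by Benjamini and studied on finite graphs in \cite{BH} and on infinite graphs in \cite{HMQS}. Throughout, $G=(V,E)$ is an infinite connected graph with degrees at most $\Delta$. Fix a density $\la>0$ and a holding probability $h\in(0,1)$. At time $0$ each vertex carries an independent Poisson($\la$) number of walkers. They move simultaneously, as independent lazy simple random walks: at each step a walker stays put with probability $h$ and otherwise jumps to a uniform neighbor. We write $\Pr_\la$ for the law of this system.

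Walkers become acquainted by occupying one vertex at one moment. The \emph{friend clusters at time} $t\in\mathbb Z_+\cup\{\infty\}$ are the components of the graph formed by the acquaintances made up to time $t$. The order of the meetings plays no role. For $u,v\in V$ we write $u\overset t\sim v$ if one such cluster contains walkers started at $u$ and at $v$. Let $\IC(t)$ be the event that some friend cluster at time $t$ is infinite, and let $\pc(G)$ be the critical parameter of Bernoulli bond percolation on $G$.

\begin{conjecture}[Benjamini, see {\cite[Conjecture 1.6]{HMQS}}]
If $\pc(G)<1$, then for every $\la>0$ there is a finite $t$ with $\Pr_\la[\IC(t)]=1$.
\end{conjecture}

Hermon, Morris, Qin and Sly \cite[Theorem 3]{HMQS} proved this when $G$ is regular and \emph{non-amenable}, meaning that the edge boundary of every finite set $A$ satisfies $|\partial A|\ge c|A|$ for a fixed $c>0$. They also noted that it holds on $\mathbb Z^d$ for $d\ge2$. Our main result settles the conjecture and shows that its hypothesis is necessary.

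\begin{maintheorem}\label{t:main}
Let $G$ be an infinite connected graph with degrees at most $\Delta$, and let $\la>0$.
\begin{itemize}
\item[(i)] If $\pc(G)<p<1$, then $\Pr_\la[\IC(t)]=1$ for a finite $t$ that depends only on $\la,p,\Delta,h$.
\item[(ii)] If $\pc(G)=1$, then $\Pr_\la[\IC(t)]=0$ for every finite $t$.
\end{itemize}
\end{maintheorem}

A vertex-transitive graph has $\pc<1$ exactly when its volume growth is superlinear \cite{DGRSY}. This gives the following.

\begin{corollary}
On a vertex-transitive graph, at any density, an infinite friend cluster appears in finite time if and only if the volume growth is superlinear.
\end{corollary}

\begin{remark}
By monotonicity, Theorem \ref{t:main} also holds when the density at a vertex is proportional to its degree, as in \cite{BH}.
\end{remark}

\subsection{The critical density without transitivity}

Let $\mathbf{Con}$ be the event that there is only one friend cluster at time $\infty$. For regular $G$, the \emph{critical density} $\lac(G)$ is the infimum of the $\la$ for which
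\[
\inf_{u,v\in V}\Pr_\la\big[u\overset\infty\sim v\mid u\text{ and }v\text{ are occupied at time }0\big]>0 .
\]
For $\la>\lac(G)$ one has $\Pr_\la[\mathbf{Con}]=1$ \cite[Proposition 1.3]{HMQS}. By \cite[Theorem 1]{HMQS}, $\lac=0$ on amenable vertex-transitive graphs and $\lac>0$ on non-amenable graphs. As remarked there, amenability alone does not force $\lac=0$, because one may attach a binary tree to $\mathbb Z^d$. We show that every graph with $\lac>0$ contains a non-amenable piece.

\begin{maintheorem}\label{t:con}
If an infinite connected regular graph $G$ has no non-amenable subgraph, then $\lac(G)=0$. In particular, $\Pr_\la[\mathbf{Con}]=1$ for all $\la>0$.
\end{maintheorem}

Non-amenable graphs of bounded degree grow exponentially and have $\pc<1$ \cite{BS}. So Theorem \ref{t:con} covers all regular graphs of subexponential growth, and all regular graphs with $\pc=1$.

\subsection{Related work}

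The closest earlier results are those of \cite{HMQS} described above. For the frog model with finite lifetimes, Angel, de la Riva, Hermon and Shi \cite{ADHS} proved survival at every density, for long enough lifetimes, on non-amenable graphs and on quasi-transitive graphs of superlinear polynomial growth. The existing arguments for finite-time percolation in these models use a branching exploration or a renormalization. Neither is available from the assumption $\pc<1$ alone.

For independent percolation on general graphs, Easo, Severo and Tassion \cite{EST} showed that an exponential bound on the number of minimal cutsets is equivalent to a \emph{uniform} version of $\pc<1$. Hartarsky, Severo and Teixeira \cite{HST} derive percolation from weighted isoperimetry. We assume neither uniformity nor isoperimetry, so we compare with Bernoulli percolation directly. Our auxiliary model is a relative of spread-out percolation \cite{Pen}.

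\subsection{Organization of the paper and overview of the method}

The difficulty is that the connection between two nearby walkers may have no local explanation. If deep finite trees are attached to the vertices of $\mathbb Z^2$, then near $\mathbb Z^2$ the graph looks non-amenable, and at low density neighbors are typically linked only through the distant leaves.

We therefore look at cuts instead of paths. A finite cluster is described by a set of edges of $G$, the wall, together with a list of exceptional points lying on the wrong side of the wall. Each connection imposes a parity check on this description. In \S\ref{s:checks} we show that descriptions which are expected to fail many checks, but pass them, are dominated by a product measure. In \S\ref{s:lr} we show, for a long-range percolation model, that every part of a \emph{shortest} description is expected to fail many checks. In \S\ref{s:compare} we compare this model with the SN model. Theorems \ref{t:main} and \ref{t:con} are proved in \S\ref{s:main} and \S\ref{s:con}.

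Several ingredients are borrowed. Choosing a lightest representative modulo coboundaries follows Linial and Meshulam \cite{LM}. Lemma \ref{l:count} adapts the enumeration of irreducible codewords by Dumer, Kovalev and Pryadko \cite{DKP}. Repeated thinning is familiar from graph sparsification, see e.g.\ \cite{KX}. Lemma \ref{l:repair} is a signed Cheeger inequality in the spirit of \cite{Tr}. We also use the coin-splitting proof of the BK inequality \cite{BK}, and comparisons of pivotal probabilities as in \cite{AG}.

\section{Preliminaries and notation}\label{s:prelim}

\subsection{Random walk estimates}

Let $d(\cdot,\cdot)$ be the graph distance, $P$ the transition kernel of the lazy walk, and $\mathbb P_x$ its law when started at $x$. The walk is reversible with respect to $\deg(\cdot)$, and $P(x,y)\ge p_0:=\min\{h,(1-h)/\Delta\}$ whenever $d(x,y)\le1$. A \emph{path} $\alpha=(\alpha_0,\dots,\alpha_r)$ may include lazy steps, and we set $P(\alpha):=\prod_iP(\alpha_i,\alpha_{i+1})$. There is $C_0=C_0(\Delta,h)$ such that
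\begin{equation}\label{e:hk}
P^r(x,y)\le C_0/\sqrt{r+1}\qquad\text{for all }x,y\in V,\ r\ge0 .
\end{equation}
See \cite[Lemma 3.4]{Ly} for $x=y$; the general case follows by Cauchy--Schwarz. The first return time $T_x^+$ satisfies
\begin{equation}\label{e:escape}
\deg(x)\,\mathbb P_x[T_x^+>a]\ge(1-h)/(a+1)\qquad\text{for all integers }a\ge0 .
\end{equation}
Indeed, give each edge conductance $1-h$. The left side is at least the effective conductance from $x$ to distance $a+1$, and the right side is the conductance of one geodesic.

\subsection{A domination lemma}

A family of sets is \emph{increasing} if it is closed under adding an element. A \emph{product set} contains each element independently, with a probability called its density.

\begin{lemma}\label{l:dom}
Consider finitely many independent fair $\{0,1\}$-valued coins and a finite set $\Lambda$. To each $z$ in some collection of non-empty subsets of $\Lambda$, associate a set $S_z$ of coins and a decreasing event $A_z$ determined by these coins. Suppose that $q_x\in(0,1/4]$ satisfy
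\[
\sum_{z\ni x}\Pr[A_z]\prod_{y\in z}q_y^{-1}\le\tfrac12\qquad\text{for all }x\in\Lambda .
\]
Let $\UU$ be an increasing family of subsets of $\Lambda$, and let $\xi$ be the product set with densities $2q_x$. Let $\mathcal B$ be the event that there are $z_1,\dots,z_n$, $n\ge0$, such that the $S_{z_i}$ are disjoint, all the $A_{z_i}$ occur, and $\bigcup_iz_i\in\UU$. Then $\Pr[\mathcal B]\le\Pr[\xi\in\UU]$.
\end{lemma}

\begin{proof}
One coin at a time, give every $z$ its own independent copy of that coin. This does not decrease $\Pr[\mathcal B]$. To see this, condition on all other randomness. If $\mathcal B$ holds when the shared coin is $1$, it holds for all values of the copies. If it holds only when the coin is $0$, take a witnessing collection. Exactly one member uses the coin, and $\mathcal B$ still holds whenever that member's copy is $0$.

So it suffices to bound the probability that the union of independently selected sets $z$, each selected with probability $p_z:=\Pr[A_z]\le1/2$, lies in $\UU$. For $s\in[0,1]$ select each $z$ with probability $sp_z$. Let $\omega$ be the union of the selected sets and of an independent product set with densities $(2-s)q_x$. Put
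\[
F(s):=\Pr[\omega\in\UU],\qquad I(z):=\Pr[\omega\notin\UU,\ \omega\cup z\in\UU].
\]
Add the elements of $z$ to $\omega$ in a fixed order. The event that $\UU$ is first reached on adding $x$ does not depend on whether the product set contains the earlier elements. If it contains them all, then $\omega\notin\UU$ and $\omega\cup\{x\}\in\UU$. Hence $I(z)\le\sum_{x\in z}I(\{x\})\prod_{y\in z\setminus\{x\}}q_y^{-1}$. By Russo's formula and the hypothesis,
\[
F'(s)\le\sum_z2p_zI(z)-\sum_xq_xI(\{x\})\le0 .
\]
Thus $\Pr[\mathcal B]\le F(1)\le F(0)=\Pr[\xi\in\UU]$.
\end{proof}

\section{A Peierls estimate for random parity checks}\label{s:checks}

Let $\mathcal X$ be a countable set of \emph{variables} with weights $w(x)\ge1$. A \emph{word} is a finite set $z\subset\mathcal X$, and $w(z):=\sum_{x\in z}w(x)$. We write $+$ for the symmetric difference of words. Let $\CC$ be a countable indexed family of finite subsets of $\mathcal X$, called \emph{checks}, with intensities $\mu(c)\in[0,\infty)$. We assume that each variable lies in finitely many checks and that
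\begin{equation}\label{e:size}
\sum_{x\in c}e^{-w(x)}\le1\qquad\text{for all }c\in\CC .
\end{equation}
A word $z$ \emph{violates} $c$ if $|z\cap c|$ is odd. Let $\mu[z]$ be the total intensity of the checks that $z$ violates. Let $\Gamma$ consist of an independent Poisson($\mu(c)$) number of copies of each check $c$, and let $N(z)$ count the members of $\Gamma$ violated by $z$.

Call $y\subseteq z$ a \emph{$\Gamma$-factor} of $z$ if every member of $\Gamma$ violated by $y$ is violated by $z$. Equivalently, no member of $\Gamma$ is violated by both $y$ and $z\setminus y$. The following are immediate.
\begin{itemize}
\item[(F1)] A factor of a factor is a factor.
\item[(F2)] If $y$ is a factor of $z$, then so is $z\setminus y$, and $N(z)=N(y)+N(z\setminus y)$.
\item[(F3)] A factor remains a factor when checks are removed from $\Gamma$.
\end{itemize}
A non-empty word is \emph{irreducible} if its only factors are itself and $\emptyset$.

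Given $K$, call a word $z$ \emph{rigid} if $\mu[y]\ge Kw(y)$ for all $y\subseteq z$. Call it \emph{weak} if it is rigid and $N(y)\le\frac K4w(y)$ for every $\Gamma$-factor $y$ of $z$. In particular, a rigid word with $N(z)=0$ is weak.

\begin{theorem}\label{t:checks}
There is an absolute constant $K\ge4$ with the following property. Let $\xi\subseteq\mathcal X$ be the product set with densities $4^{-w(x)}$. Then for every increasing family $\UU$ of words,
\[
\Pr[\text{some weak word lies in }\UU]\le\Pr[\text{some finite subset of }\xi\text{ lies in }\UU].
\]
\end{theorem}

The idea is to obtain $\Gamma$ from a much denser process, which has no weak words, by discarding half of the checks again and again. Each step loses control of a few irreducible words, and the losses are decided by disjoint sets of coins. We first count irreducible words. The count needs no bound on the number of checks containing a variable.

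\begin{lemma}\label{l:count}
For every realization of $\Gamma$, every $x\in\mathcal X$ and every $\theta\in(0,1)$,
\[
\sum_{z\ni x\text{ irreducible}}\theta^{N(z)}\Big(\frac{1-\theta}{2e}\Big)^{w(z)}\le1 .
\]
\end{lemma}

\begin{proof}
Order $\Gamma$ and grow a random word $y$, starting from $\{x\}$. At each step, process the first unprocessed member $c$ of $\Gamma$ that $y$ violates. If there is none, output $y$. Processing $c$ adds nothing with probability $\theta$, adds a given non-empty $Y\subseteq c\setminus y$ with probability $\frac{1-\theta}2e^{-w(Y)}$, and aborts otherwise. This is possible because $\sum_{Y}e^{-w(Y)}\le e-1<2$ by \eqref{e:size}.

Let $z\ni x$ be irreducible, and consider the run that always adds $(z\cap c)\setminus y$. It terminates, since finitely many checks meet $z$. At termination, each check $c$ violated by $y$ has been processed, so $z\cap c=y\cap c$. Thus $y$ is a factor of $z$, and $y=z$. A step of this run that adds nothing processes a check violated by $z$, so there are at most $N(z)$ such steps. There are at most $|z|\le w(z)$ other steps. Hence the summand is at most the probability that the output is $z$.
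\end{proof}

\begin{proof}[Proof of Theorem \ref{t:checks}]
By taking an increasing limit, we may restrict to words inside a finite set $\Lambda$. Let $\Gamma_j$ be Poisson with intensity $2^j\mu$, coupled so that $\Gamma_j$ is obtained from $\Gamma_{j+1}$ by keeping each member independently with probability $1/2$. Let $N_j(z)$ count the violations in $\Gamma_j$. Set
\[
b_j:=2^jK\big(\tfrac12-2^{-j/4-2}\big),\qquad\delta_j:=1-2b_j/b_{j+1}\ge c_0\,2^{-j/4},
\]
where $c_0>0$ is absolute. Call a rigid word \emph{$j$-weak} if $N_j(y)\le b_jw(y)$ for each of its $\Gamma_j$-factors $y$. The $0$-weak words are the weak words.

Fix $j$ and condition on $\Gamma_{j+1}$. A \emph{suspect} is a $\Gamma_{j+1}$-irreducible word $z$ with $N_{j+1}(z)>b_{j+1}w(z)$. For a suspect $z$, let $S_z$ be the set of members of $\Gamma_{j+1}$ that it violates, and let $A_z:=\{N_j(z)\le b_jw(z)\}$.

\emph{Step 1: decomposition.} We claim that every $j$-weak word $z$ is the union of a $(j+1)$-weak word and of suspects $z_1,\dots,z_n$, such that the $z_i$ are $\Gamma_{j+1}$-factors of $z$, the $S_{z_i}$ are disjoint, and all the $A_{z_i}$ occur.

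If $z$ is $(j+1)$-weak, take $n=0$. Otherwise take an inclusion-minimal $\Gamma_{j+1}$-factor $z_1$ with $N_{j+1}(z_1)>b_{j+1}w(z_1)$. By (F1) and (F2) it is irreducible, hence a suspect. By (F2) and (F3), both $z_1$ and $z\setminus z_1$ are $\Gamma_j$-factors of $z$. So $A_{z_1}$ occurs, and $z\setminus z_1$ is $j$-weak by (F1). Apply induction to $z\setminus z_1$. Its $\Gamma_{j+1}$-factors violate no member of $S_{z_1}$, which proves the claim.

\emph{Step 2: domination.} Let $z$ be a suspect. On $A_z$, the $\mathrm{Bin}(N_{j+1}(z),\frac12)$ variable $N_j(z)$ is at most $1-\delta_j$ times its mean. With $\theta:=e^{-\delta_j^2/4}$, Hoeffding's inequality gives
\[
\Pr[A_z\mid\Gamma_{j+1}]\le\theta^{2N_{j+1}(z)}\le\theta^{N_{j+1}(z)}\big(\theta^{b_{j+1}}\big)^{w(z)} .
\]
Here $\theta^{b_{j+1}}\le\exp(-c_1K2^{j/2})$ and $1-\theta\ge c_12^{-j/2}$ for an absolute $c_1>0$. We can therefore fix $K$ so that $\theta^{b_{j+1}}\le\frac12\cdot\frac{1-\theta}{2e}\cdot2^{-j-4}$ for all $j$. By Lemma \ref{l:count} applied to $\Gamma_{j+1}$, the hypothesis of Lemma \ref{l:dom} then holds with $q_x:=2^{-(j+4)w(x)}$. Let $\xi_j\subseteq\Lambda$ be an independent product set with densities $2q_x$.

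For $\zeta\subseteq\Lambda$, let $\mathcal F_j(\zeta)$ be the event that $z\cup\zeta\in\UU$ for some $j$-weak word $z$. The family of $Y\subseteq\Lambda$ for which $\mathcal F_{j+1}(\zeta\cup Y)$ occurs is increasing and determined by $\Gamma_{j+1}$. So Step 1 and Lemma \ref{l:dom} give
\[
\Pr[\mathcal F_j(\zeta)]\le\Pr[\mathcal F_{j+1}(\zeta\cup\xi_j)].
\]

\emph{Step 3: iteration.} Since $\sum_{j\ge0}2\cdot2^{-(j+4)w(x)}\le4^{-w(x)}$, the union of the $\xi_j$ is dominated by $\xi\cap\Lambda$. Hence for every $j$,
\[
\Pr[\mathcal F_0(\emptyset)]\le\Pr[\xi\cap\Lambda\in\UU]+\Pr[\Lambda\text{ contains a non-empty $j$-weak word}].
\]
For a non-empty rigid $z$, the variable $N_j(z)$ is Poisson with mean at least $2^jKw(z)\ge2b_jw(z)$. As $\Lambda$ is finite, the last probability tends to $0$.
\end{proof}

\section{A long-range percolation model}\label{s:lr}

Fix $K$ as in Theorem \ref{t:checks} and let $k:=6K$. Let $U\subseteq V$ be a set of \emph{nodes} that is \emph{$R$-dense}: every vertex is within distance $R$ of $U$, where $R\ge1$ is an integer. By reversibility and laziness,
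\begin{equation}\label{e:m}
m_r(y):=\sum_{u\in U}P^r(u,y)\ \ge\ \Delta^{-1}\sum_{u\in U}P^r(y,u)\ \ge\ m_*:=\Delta^{-1}p_0^R\qquad\text{for }r\ge R .
\end{equation}

Let $\ell\ge2R$ be an integer. The variables are the edges and the nodes, $\mathcal X:=E\sqcup U$. There is one check for each ordered pair $(\alpha,\beta)$ of paths that start in $U$, have a common length $r\in[\ell,2\ell)$, and end at a common vertex $y$. It consists of the variables that appear an odd number of times among $\alpha_0$, $\beta_0$ and the edges traversed by the two paths. Its intensity is
\[
\mu(\alpha,\beta):=\frac k\ell\cdot\frac{P(\alpha)P(\beta)}{m_r(y)} .
\]
The random multigraph $\LR(U,\ell)$ on $U$ has an edge between $\alpha_0$ and $\beta_0$ for each member $(\alpha,\beta)$ of $\Gamma$. Thus each ordered pair $(u,v)$ contributes an independent Poisson number of edges, with mean
\[
J(u,v):=\frac k\ell\sum_{r=\ell}^{2\ell-1}\sum_y\frac{P^r(u,y)P^r(v,y)}{m_r(y)} .
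\]
The kernel $J$ is symmetric and $\sum_vJ(u,v)=k$.

A finite set $Z\subseteq U$, viewed as a word, violates $(\alpha,\beta)$ if and only if exactly one of $\alpha_0,\beta_0$ lies in $Z$. For finite $T\subset V$ let $\delta T:=\partial T\cup(T\cap U)$. This word violates no check, because each of the two paths contributes the parity $\mathbf 1\{y\in T\}$. Hence $Z$ and $Z+\delta T$ violate the same checks. In the word $Z+\delta T$, the edges form the wall around $T$, and the nodes are those at which $T$ and $Z$ disagree.

The next lemma says that if $\mu[z]$ is small, then adding some $\delta T$ removes most of $z$, outside a region with few nodes and a small boundary. It is essential that the constant in (a) does not depend on $R$.

\begin{lemma}\label{l:repair}
There is $C_1=C_1(\Delta,h,R)$ such that the following holds. For every word $z$, with $D:=2\mu[z]/k$, there are disjoint finite sets $S,T\subset V$ such that
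\begin{itemize}
\item[(a)] at most $2D$ nodes lie in $S$ or in $z+\delta T$;
\item[(b)] at most $C_1D/\sqrt\ell$ edges either lie in $\partial S$, or lie in $z+\delta T$ and have no endpoint in $S$.
\end{itemize}
\end{lemma}

\begin{proof}
Constants $C$ depend only on $\Delta,h,R$. Let $\pi_{xy}:=-1$ if $\{x,y\}$ is an edge in $z$, and $\pi_{xy}:=1$ otherwise (including $x=y$). For a node $u$, let $\sigma_u:=-1$ if $u\in z$, and $\sigma_u:=1$ otherwise. A path from $U$ has sign $\chi(\alpha):=\sigma_{\alpha_0}\prod_i\pi_{\alpha_i\alpha_{i+1}}$, and $z$ violates $(\alpha,\beta)$ exactly when $\chi(\alpha)\ne\chi(\beta)$. For $r\ge R$ define
\[
f_r(y):=\frac1{m_r(y)}\sum_\alpha P(\alpha)\chi(\alpha),\qquad D_r:=\sum_ym_r(y)\big(1-f_r(y)^2\big),
\]
where $\alpha$ runs over paths of length $r$ from $U$ to $y$. Then $|f_r|\le1$, and $f_r=1$ outside a finite set. The paths of sign $\pm$ have total weight $m_r(y)(1\pm f_r(y))/2$, so
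\begin{equation}\label{e:D}
D=\frac1\ell\sum_{r=\ell}^{2\ell-1}D_r .
\end{equation}

\emph{Step 1: a time at which $f_r$ is smooth.} The value $f_{r+1}(y)$ is the average of $\pi_{xy}f_r(x)$ with weights $m_r(x)P(x,y)/m_{r+1}(y)$. The variance decomposition gives
\begin{equation}\label{e:incr}
D_{r+1}-D_r=\sum_{x,y}m_r(x)P(x,y)\big(\pi_{xy}f_r(x)-f_{r+1}(y)\big)^2 .
\end{equation}
So $D_r$ is non-decreasing, and $D_\ell\le D$ by \eqref{e:D}. Fix $r\in[R,\ell)$ with $D_{r+1}-D_r\le2D/\ell$. Define
\[
\EE(f):=\sum_{\{x,y\}\in E}\big(f(x)-\pi_{xy}f(y)\big)^2 .
\]
We have $|f_r(x)-\pi_{xy}f_r(y)|\le|\pi_{xy}f_r(x)-f_{r+1}(y)|+|f_r(y)-f_{r+1}(y)|$. By \eqref{e:m}, the squares of both terms on the right appear in \eqref{e:incr} with weight at least $m_*p_0$. Therefore $\EE(f_r)\le CD/\ell$.

\emph{Step 2: pulling $f_r$ back to the nodes.} Let $Qf(x):=\sum_yP(x,y)\pi_{xy}f(y)$ and $\psi:=Q^rf_r$. Again $|\psi|\le1$, and $\psi=1$ outside a finite set. Suppose $f=1$ outside a finite set. Put $g:=f-Qf$ and $\|g\|^2:=\sum_x\deg(x)g(x)^2$. Summation by parts shows that the bilinear form of $\EE$ satisfies $\EE(f,g)=\|g\|^2/(1-h)$, while $\EE(g)\le2\|g\|^2$. Thus $\EE(Qf)=\EE(f)-2\EE(f,g)+\EE(g)\le\EE(f)$. It follows that
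\begin{equation}\label{e:grad}
\EE(\psi)\le CD/\ell .
\end{equation}
Moreover, summing over all paths $\alpha$ of length $r$ from $U$,
\begin{equation}\label{e:nodes}
\sum_{u\in U}\big(1-\sigma_u\psi(u)\big)=\sum_\alpha P(\alpha)\big(1-\chi(\alpha)f_r(\alpha_r)\big)=D_r\le D .
\end{equation}

\emph{Step 3: choosing a level set.} Let $\varphi:=1-|\psi|$. Then $\sum_{\{x,y\}\in E}(\varphi(x)-\varphi(y))^2\le\EE(\psi)$, and $\sum_{u\in U}\varphi(u)^2\le D$ by \eqref{e:nodes}. Join each vertex to a node by a path of length at most $R$. Each edge and each node is used by at most $C$ of these paths, so $\sum_{x\in V}\varphi(x)^2\le CD$. By Cauchy--Schwarz and \eqref{e:grad},
\[
\int_0^1\big|\partial\{\varphi^2>a\}\big|\,da=\sum_{\{x,y\}\in E}\big|\varphi(x)^2-\varphi(y)^2\big|\le CD/\sqrt\ell .
\]
Choose $a\in(\frac14,\frac12)$ such that $S:=\{\varphi^2>a\}$ has $|\partial S|\le4CD/\sqrt\ell$. Then $|\psi|<\frac12$ on $S$ and $|\psi|>\frac14$ off $S$. Let $T:=\{x\notin S:\psi(x)<0\}$.

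Every node counted in (a) has $\sigma_u\psi(u)<\frac12$, so (a) follows from \eqref{e:nodes}. An edge $\{x,y\}\in z+\delta T$ with no endpoint in $S$ has $\pi_{xy}\psi(x)\psi(y)<0$, so it contributes at least $\frac14$ to $\EE(\psi)$. Now (b) follows from \eqref{e:grad}.
\end{proof}

Give each node weight $1$ and each edge weight $M:=\sqrt\ell/C_1$. A check contains at most two nodes and at most $4\ell$ edges. From now on $\ell$ is large enough, in terms of $\Delta,h,R$ only, that $M\ge1$ and $2/e+4\ell e^{-M}\le1$. Then \eqref{e:size} holds.

\begin{proposition}\label{p:rigid}
For every finite $Z\subseteq U$ there is a finite $T_0\subset V$ such that $Z+\delta T_0$ is rigid.
\end{proposition}

\begin{proof}
Choose $T_0$ so that $z:=Z+\delta T_0$ has minimal weight. This is possible because $w$ takes finitely many values below any bound. Let $y\subseteq z$, and let $D,S,T$ be given by Lemma \ref{l:repair} applied to $y$. Put $T_1:=T\cup(T_0\cap S)$ and consider the competitor
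\[
\tilde z:=z+\delta T_1=Z+\delta(T_0\triangle T_1).
\]
The set $T_0\triangle T_1$ is disjoint from $S$, so $\tilde z$ contains no edge with both endpoints in $S$. On nodes outside $S$ and on edges with no endpoint in $S$, the word $\tilde z$ agrees with $(z\setminus y)+(y+\delta T)$. Hence
\[
w(z)\le w(\tilde z)\le w(z\setminus y)+2D+M\cdot C_1D/\sqrt\ell=w(z\setminus y)+3D .
\]
Thus $w(y)\le3D=\mu[y]/K$.
\end{proof}

\begin{corollary}\label{c:lr}
Let $u\in U$, and let $\vartheta$ be the probability that $u$ lies in an infinite cluster of Bernoulli bond percolation on $G$ with parameter $1-4^{-M}$. Then $u$ lies in an infinite cluster of $\LR(U,\ell)$ with probability at least $\frac34\vartheta$.
\end{corollary}

\begin{proof}
Let $\UU$ consist of the words that contain $u$, or contain $\partial T$ for some finite $T\ni u$. Suppose the cluster $Z$ of $u$ is finite. The rigid word $Z+\delta T_0$ of Proposition \ref{p:rigid} violates no member of $\Gamma$, so it is weak. It contains $\partial T_0$, and it contains $u$ unless $u\in T_0$. So it lies in $\UU$. On the other hand, if $u\notin\xi$ and $u$ lies in an infinite cluster of $E\setminus\xi$, then no finite subset of $\xi$ lies in $\UU$. Apply Theorem \ref{t:checks}.
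\end{proof}

\section{Comparison with the social network model}\label{s:compare}

The nodes will be walkers that happen to stand still for a long time. Such a walker is visited by many others, and two nodes are linked when their visitors meet. These links are dependent, and some nodes are missing. We deal with each problem by comparing pivotal probabilities.

\subsection{Two comparison lemmas}

Consider a countable family of finite sets of points, called \emph{hyperedges}. Let $\omega$ contain an independent Poisson($\eta(H)$) number of copies of each $H$. For a point $o$ and a set $B\not\ni o$, let $\mathcal A=\{o\conn B\}$ be the event that some chain of successively intersecting members of $\omega$ leads from $o$ to $B$. A member of $\omega$ is \emph{pivotal} if $\mathcal A$ occurs and fails once that member is removed. Write $\omega+H$ for $\omega$ with a copy of $H$ added, and put $I(H):=\Pr[\omega\notin\mathcal A,\ \omega+H\in\mathcal A]$.

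For a finite family, $\partial\Pr[\mathcal A]/\partial\eta(H)=I(H)$, and by the Mecke formula $\eta(H)I(H)$ is the expected number of pivotal copies of $H$. Since chains are finite, it suffices to prove the next two lemmas for finite families.

\begin{lemma}\label{l:glue}
Let $\nu$ be a measure on ordered pairs of intersecting hyperedges. Suppose both its marginals are at most $\eta/8$, and $\nu(H,H')\le\eta(H)\eta(H')/16$. Then $\Pr[o\conn B]$ under $\eta$ is at least its value for the Poisson process of unions $H\cup H'$ with intensity $\nu$.
\end{lemma}

\begin{proof}
For $s\in[0,1]$ let $\tau:=1-s/2$. Take single hyperedges with intensity $\tau\eta$ and unions with intensity $s\nu$. Let $F(s):=\Pr[\mathcal A]$ and $I:=\sum_H\eta(H)I(H)$. For intersecting $H,H'$ we have $I(H\cup H')\le I(H)+I(H')+I(H,H')$, where
\[
I(H,H'):=\Pr[\omega+H+H'\in\mathcal A,\ \omega+H\notin\mathcal A,\ \omega+H'\notin\mathcal A].
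\]
By the Mecke formula, $\tau^2\sum_{H\cap H'\ne\emptyset}\eta(H)\eta(H')I(H,H')$ is the expected number of ordered pairs of distinct intersecting pivotal single hyperedges. All pivotal members lie on a shortest chain from $o$ to $B$, so each intersects at most two others. This expectation is therefore at most $2\tau I$. Since $\tau\ge\frac12$,
\[
F'(s)\le-\tfrac12I+\tfrac28I+\tfrac1{16}\cdot4I=0 .
\]
So $F(0)\ge F(1)$, and discarding the single hyperedges at $s=1$ completes the proof.
\end{proof}

\begin{lemma}\label{l:erase}
Suppose all hyperedges are ordinary edges, and the total intensity at each point is at most $b$. Double the intensities, and delete each point other than $o$, with its edges, independently with probability $\varepsilon\le e^{-2b}/8$. This does not decrease $\Pr[o\conn B]$.
\end{lemma}

\begin{proof}
For $s\in[1,2]$ use intensity $s\eta$ and deletion probability $(s-1)\varepsilon$. Let $F(s):=\Pr[\mathcal A]$, let $I$ be the expected number of pivotal edges, and let $I_u$ be the probability that $\mathcal A$ holds with $u$ present and fails with $u$ deleted. Then $F'(s)=I/s-\varepsilon\sum_{u\ne o}I_u$.

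Condition on everything except the status of $u$ and the edges at $u$. Let $Z$ be the cluster of $o$ with $u$ deleted, and suppose it misses $B$. The event defining $I_u$ says that some edge joins $u$ to $Z$, together with a condition on the other edges at $u$. The number of edges from $u$ to $Z$ is Poisson with mean at most $2b$. Given that it is positive, it equals $1$ with probability at least $e^{-2b}$. In that case the edge is pivotal, provided that $u$ is present. Each edge has two endpoints, so $\frac12e^{-2b}\sum_uI_u\le2I$. Hence $F'(s)\ge(\frac12-4\varepsilon e^{2b})I\ge0$.
\end{proof}

\subsection{Finding the long-range model}

Set
\[
\kappa_a:=\frac{\la(1-h)}{2\Delta(a+1)},
\]
and fix $L$ with $\sum_{a=0}^{L-1}\kappa_a\ge32k$. Let $q:=1-e^{-\la h^L/2}$, fix $n$ with $(1-q)^n\le e^{-4k}/8$, and let $R:=3n+L$. All of these depend only on $\la,\Delta,h$.

By thinning, extract two independent families of walkers: blue ones with density $\la/2$, and red ones with density $\la\deg(x)/(2\Delta)$ at $x$. A vertex is \emph{anchored} if a blue walker starts there and stays put for its first $L$ steps. Vertices are anchored independently with probability $q$.

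Let $V_0$ be any maximal set of vertices at pairwise distances greater than $2n+L$. For each $x\in V_0$ choose distinct vertices $x_0=x,x_1,\dots,x_{n-1}$ within distance $n$ of $x$. Let $i(x)$ be the index of the first anchored one. If there is none, continue the search with auxiliary independent trials of success probability $q$, so that $i(x)$ is geometric on $\{0,1,\dots\}$. Define
\[
U:=\{x_{i(x)\bmod n}:x\in V_0\},\qquad U':=\{x_{i(x)}:x\in V_0,\ i(x)<n\}.
\]
The set $U$ is $R$-dense, its points are more than $L$ apart, and all points of $U'$ are anchored. The variables $i(x)\bmod n$ and $\lfloor i(x)/n\rfloor$ are independent. So given $U$, the set $U'$ arises by deleting points independently with probability $(1-q)^n$.

\begin{proposition}\label{p:compare}
Let $\ell$ be large enough in terms of $\la,\Delta,h$, and let $t:=L+2\ell$. Let $o\in V_0$, and condition on $i(o)=0$ and on $U$. Then for every $B\subseteq U\setminus\{o\}$, the probability that $o\overset t\sim v$ for some $v\in B$ is at least the probability that $o\conn B$ in $\LR(U,\ell)$.
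\end{proposition}

\begin{proof}
Condition also on $U'$. For $u\in U'$ and $0\le a<L$, consider the red walkers that first visit $u$ at time $a$. These families are disjoint, since the nodes are more than $L$ apart, and hence independent. By reversibility and \eqref{e:escape}, the size of such a family is Poisson with mean
\[
\frac\la{2\Delta}\deg(u)\,\mathbb P_u[T_u^+>a]\ge\kappa_a .
\]
Thin it so that the mean is $\kappa_a$. To a member that follows the path $\alpha$ during $[a,a+2\ell]$, associate the hyperedge
\[
H(a,\alpha):=\{\alpha_0\}\cup\{(a,r,\alpha_r):0\le r\le2\ell\}.
\]
These form a Poisson process with intensity $\eta(H(a,\alpha))=\kappa_aP(\alpha)$. Each of these walkers meets the blue walker standing at $\alpha_0$, and two of them meet if their hyperedges share a triple. So $o\conn v$ through these hyperedges implies $o\overset t\sim v$.

For paths $\alpha,\beta$ of length $2\ell$ starting in $U'$, put
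\[
Y(\alpha,\beta):=\sum_{r=\ell}^{2\ell-1}\frac{\mathbf 1\{\alpha_r=\beta_r\}}{m_r(\alpha_r)},\qquad Y_*:=\frac{8C_0\sqrt\ell}{m_*},
\]
where $m_r$ is defined using $U$. On pairs with a common $a$, define
\[
\nu\big(H(a,\alpha),H(a,\beta)\big):=\frac{\kappa_a}{8\ell}P(\alpha)P(\beta)\,Y(\alpha,\beta)\mathbf 1\{Y(\alpha,\beta)\le Y_*\}.
\]
Since $\sum_\beta P(\beta)Y(\alpha,\beta)\le\ell$, the marginals of $\nu$ are at most $\eta/8$. Its density with respect to $\eta\otimes\eta$ is at most $Y_*/(8\ell\kappa_{L-1})$, which is at most $1/16$ for large $\ell$. So Lemma \ref{l:glue} applies.

Now let $\alpha,\beta$ be independent walks from $u,v\in U'$. The Markov property at the earlier of two meetings, together with \eqref{e:hk} and \eqref{e:m}, gives
\[
\mathbb E[Y^2]\le2\,\mathbb E[Y]\sum_{i=0}^{\ell-1}\frac{C_0}{m_*\sqrt{i+1}}\le\frac{Y_*}2\,\mathbb E[Y].
\]
Hence $\mathbb E[Y;\,Y\le Y_*]\ge\frac12\mathbb E[Y]=\frac\ell{2k}J(u,v)$. The pairs starting at $(u,v)$ thus have total $\nu$-intensity at least $\frac1{16k}\sum_a\kappa_aJ(u,v)\ge2J(u,v)$, and each of their unions contains $u$ and $v$. So the unions connect at least as well as the edge process with intensity $2J$ on $U'$. Average over $U'$ and apply Lemma \ref{l:erase} with $b=2k$.
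\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:main}

(i) Choose $\ell$, in terms of $\la,p,\Delta,h$, so that Proposition \ref{p:compare} applies and $1-4^{-M}\ge p$. Let $t:=L+2\ell$, fix $o\in V_0$, and condition on $i(o)=0$ and on $U$. Since $p>\pc(G)$, Corollary \ref{c:lr} shows that $o$ has an infinite cluster in $\LR(U,\ell)$ with probability at least $\frac34\vartheta>0$. Apply Proposition \ref{p:compare} to $B=\{v\in U:d(o,v)>r\}$ and let $r\to\infty$. This gives $\Pr_\la[\IC(t)]\ge\frac34q\vartheta>0$.

Each walker has finitely many acquaintances at time $t$. So $\IC(t)$ is unaffected by changing the walkers that start in a finite set, and it has probability $1$ by Kolmogorov's zero-one law.

(ii) We may assume $t\ge1$. The paths of length $t$ are followed by some walker independently of each other, each with probability at most $a:=1-e^{-\la}$. Give each path its own independent percolation on its edges, with parameter $a^{1/t}$. All its edges are open with probability at least $a$, so we may couple the processes so that this happens whenever the path is followed. Each edge lies on at most $C(\Delta,t)$ paths. Hence the set of edges crossed by time $t$ is dominated by Bernoulli percolation with parameter $1-(1-a^{1/t})^{C(\Delta,t)}<1$. Its components are therefore finite. The walkers of a friend cluster all start in one component, so every friend cluster is finite. \qed

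\section{Graphs with no non-amenable subgraph: proof of Theorem \ref{t:con}}\label{s:con}

The cluster separating two nodes may now be infinite. We truncate it and remove a weak part from its description. If anything remains near the two nodes, the remainder must expand, and this produces a non-amenable subgraph.

We use the following result of Vir\'ag \cite[Proposition 3.3]{Vi}. Let $H$ be a graph of bounded degree with a vertex $o$. If $|\partial_HA|\ge c|A|$ for some $c>0$ and all finite connected sets $A\ni o$, then $H$ has a non-amenable subgraph.

\begin{proposition}\label{p:two}
If $G$ has no non-amenable subgraph, then in $\LR(U,\ell)$ any two nodes $u,v$ are disconnected with probability at most $\frac12+d(u,v)4^{-M}$.
\end{proposition}

\begin{proof}
Let $u\ne v$, and let the word $F$ consist of $u$, $v$ and the edges of a geodesic between them. By Theorem \ref{t:checks}, the probability that some weak word meets $F$ is at most $\frac12+d(u,v)4^{-M}$. Suppose that no weak word meets $F$ and that the cluster $Z$ of $u$ misses $v$. We show that, outside a null event, $G$ then has a non-amenable subgraph.

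\emph{Step 1: an expanding set of variables.} Let $Z_j:=\{x\in Z:d(u,x)\le j\}$, and let $z_j=Z_j+\delta T_j$ be rigid, as in Proposition \ref{p:rigid}. Since $|Z_j\cap F|=1$ and $|\delta T_j\cap F|$ is even, $z_j$ meets $F$. Any fixed member of $\Gamma$ is not violated by $z_j$ once $j$ is large.

Let $z_j'$ minimize $N(\cdot)-\frac K4w(\cdot)$ among subsets of $z_j$. Removing a factor cannot lower this quantity, so $z_j'$ is weak by (F2). Hence $y_j:=z_j\setminus z_j'$ meets $F$. Along a subsequence, $y_j$ converges pointwise to a non-empty set $y\subseteq\mathcal X$.

Let $y'\subseteq y$ be finite, and let $j$ in the subsequence be large. By minimality, $N(z_j'\cup y')-N(z_j')\ge\frac K4w(y')\ge|y'|$. A member of $\Gamma$ that is violated by $z_j'\cup y'$ but not by $z_j'$ meets $y'$. So it is not violated by $z_j$, and it must also meet $y_j\setminus y'$. Letting $j\to\infty$,
\begin{equation}\label{e:expand}
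|y'|\le\#\{\text{members of $\Gamma$ meeting both $y'$ and }y\setminus y'\}.
\end{equation}

\emph{Step 2: an expanding subgraph.} Here constants may depend on $\Delta$ and $\ell$. Locate each node at itself and each edge at one of its endpoints. Variables in one check are located within distance $4\ell$ of each other. Let $H$ be the subgraph induced by the vertices within distance $4\ell$ of the location of a variable in $y$, and let $o$ be one of these locations. Let $A\ni o$ be finite and connected in $H$, and let $y'$ consist of the variables of $y$ located in $A$.

A geodesic of length at most $4\ell$ starting at the location of a variable in $y$ lies in $H$. If exactly one of its ends is in $A$, it crosses $\partial_HA$. Therefore
\begin{equation}\label{e:A}
|A|\le C\big(|y'|+|\partial_HA|\big),
\end{equation}
and at most $C|\partial_HA|$ checks $c\in\CC$ meet both $y'$ and $y\setminus y'$. In particular $\partial_HA\ne\emptyset$, by \eqref{e:expand}.

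Let $n_c$ be the multiplicity of $c$ in $\Gamma$. Let $X_b(A)$ be the sum of $(n_c-b)_+$ over the checks that contain a variable located in $A$; there are at most $C|A|$ of them. For every $b\ge0$, \eqref{e:expand} gives
\begin{equation}\label{e:y}
|y'|\le Cb|\partial_HA|+X_b(A).
\end{equation}
The $n_c$ are independent Poisson variables with means at most $k$. Put $\gamma:=2C(\log(e\Delta)+2)$, and choose $b$ so that $\mathbb E\,e^{\gamma(n_c-b)_+}\le e^{1/C}$ for all $c$. For a fixed set $A$, Markov's inequality gives
\[
\Pr\big[X_b(A)>|A|/(2C)\big]\le(e^2\Delta)^{-|A|}.
\]
Each vertex of $G$ lies in at most $(e\Delta)^m$ connected sets of size $m$. By Borel--Cantelli, almost surely each vertex lies in only finitely many connected sets with $X_b(A)>|A|/(2C)$. For all other $A\ni o$ as above, \eqref{e:A} and \eqref{e:y} yield $|A|\le2C(Cb+1)|\partial_HA|$. The finitely many exceptional sets have non-empty boundary. So Vir\'ag's result applies to $H$.
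\end{proof}

\begin{proof}[Proof of Theorem \ref{t:con}]
Fix $\la>0$. It suffices to bound $\Pr_\la[u\overset\infty\sim v]$ from below, uniformly in $u\ne v$. If $d(u,v)\le2n+L$, a walker from $u$ can follow a geodesic to $v$ while a walker from $v$ stays put. This has probability at least $(1-\exp(-\la p_0^{2n+L}))^2$.

Otherwise choose $V_0$ to contain $u$ and $v$. With probability at least $q^2$ we have $i(u)=0$ and $v\in U$. Take $\ell$ so large that Proposition \ref{p:compare} applies and $d(u,v)4^{-M}\le\frac14$. Propositions \ref{p:compare} and \ref{p:two} give $\Pr_\la[u\overset\infty\sim v]\ge q^2/4$.
\end{proof}

\section{Concluding remarks}

\subsection{The dependence of the time on the density}

The time in Theorem \ref{t:main} is uniform over graphs, but the proof only bounds it by three iterated exponentials of $C/\la$. In particular, it does not recover the bound $O(1/\la)$ that \cite{HMQS} gives on a fixed regular non-amenable graph. On a long induced path, a walker meets about $\la\sqrt t$ others by time $t$. This suggests the following question, which we leave open.

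\begin{question}
If $\pc(G)<1$, can one take $t=C(G,h)\la^{-2}$ for all $\la\le1$?
\end{question}

\subsection{The scope of Theorem \ref{t:con}}

The uniform lower bound on $\Pr_\la[u\overset\infty\sim v]$ used only bounded degree. Regularity enters through the definition of $\lac$ and \cite[Proposition 1.3]{HMQS}. The hypothesis of Theorem \ref{t:con} is sufficient but not necessary. Amenable transitive graphs, such as lamplighter graphs, can contain non-amenable trees and still have $\lac=0$ by \cite{HMQS}.

\end{document}
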